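\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\title{On bilateral determinism and uniform convergence\\ for strongly mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)$ be any non-increasing sequence of positive numbers. We construct a strictly stationary sequence with four states which is bilaterally deterministic and whose maximal correlation coefficients satisfy $\rho(n)\le a_n$ for every $n\ge1$. This answers a question raised by Burton, Denker and Smorodinsky in 1996. It also shows that no rate of $\rho$-mixing, short of finite dependence, makes a finite-state sequence absolutely regular. A two-state example, with the same bound for large $n$, exists in every ergodic system of positive entropy. Finally, we construct a Markov chain with $\rho(n)\le a_n$ whose empirical frequencies converge arbitrarily slowly, in the uniform sense, over a class of Vapnik--Chervonenkis dimension at most two.
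\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in\Z}$ be a strictly stationary sequence and put $\F_r^s=\sigma(X_t;\ r\le t\le s)$. The dependence between its past and its future is commonly measured by
\begin{align*}
\alpha(n)&=\sup\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\F_{-\infty}^0,\ B\in\F_n^\infty\},\\
\rho(n)&=\sup\{|\Cov(f,g)|:\ f\in L^2(\F_{-\infty}^0),\ g\in L^2(\F_n^\infty),\ \|f\|_2,\|g\|_2\le1\},
\end{align*}
and by the total variation distance $\beta(n)$ between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$ and the product of their laws. The sequence is called strongly mixing, $\rho$-mixing or absolutely regular when $\alpha(n)$, $\rho(n)$ or $\beta(n)$, respectively, tends to zero. One has $4\alpha(n)\le\rho(n)$ and $2\alpha(n)\le\beta(n)$ (see \cite{Bradley05}). This note deals with two classical properties of absolutely regular sequences. We ask whether a fast enough decay of $\alpha(n)$ or $\rho(n)$ also guarantees them.

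The first property concerns the double tail $\sigma$-algebra
$$
\mathcal T=\bigcap_{n\ge1}\big(\F_{-\infty}^{-n}\vee\F_n^\infty\big).
$$

\noindent\textbf{Theorem A} (see \cite[Section 2.5]{Bradley05}). \emph{If $X$ is absolutely regular, then $\mathcal T$ is trivial.}

\medskip
At the other extreme, $X$ is \emph{bilaterally deterministic} if $\mathcal T=\F_{-\infty}^\infty$ modulo null sets. This means that every finite block can be recovered from the rest of the sequence. Gurevi\v c found a finite-state sequence of this kind whose one-sided tails are trivial (see \cite[Section 2.6]{Bradley05}). Ornstein and Weiss \cite{OW} showed that every ergodic automorphism of finite entropy has a bilaterally deterministic finite generator.

Combining this property with mixing conditions is harder. Bradley \cite{Bradley86} constructed a bilaterally deterministic sequence which is $\rho$-mixing at an arbitrarily fast rate, but its state space is not discrete. Burton, Denker and Smorodinsky \cite{BDS} obtained a finite-state example which is strongly mixing. They asked whether a non-degenerate finite-state example can be $\rho$-mixing. This problem is Question 3 in Bradley's survey \cite{Bradley05}, and we know of no later answer.

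The second property concerns empirical processes. Let $P$ be the law of $X_0$ and let $P_n$ be the empirical measure of $X_0,\dots,X_{n-1}$.

\medskip
\noindent\textbf{Theorem B} (Arcones and Yu \cite{AY}). \emph{Let $\C$ be a countable class of measurable sets with finite Vapnik--Chervonenkis dimension. If $\beta(n)=O(n^{-r})$ for some $r>1$, then $\sqrt n\,(P_n-P)$ converges in law in $\ell^\infty(\C)$ to a Gaussian process.}

\medskip
Yu \cite{Yu} obtained polynomial rates for $\sup_{C\in\C}|P_n(C)-P(C)|$ when $\beta(n)$ decays more slowly. Adams and Nobel \cite{AN} proved that this supremum tends to zero for every ergodic sequence. Under strong mixing, uniform central limit theorems are known for classes satisfying bracketing conditions (see Andrews and Pollard \cite{AP}). However, the bracketing numbers of a Vapnik--Chervonenkis class can grow arbitrarily fast (see van Handel \cite{vH}). To our knowledge it was not known whether $\beta$ can be replaced by $\alpha$ in Theorem B at the cost of a faster rate.

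We show that both properties can fail at every rate of $\rho$-mixing. Theorem \ref{t1} answers the question of Burton, Denker and Smorodinsky affirmatively. Theorem \ref{t2} gives two-state examples in all ergodic systems of positive entropy. Theorem \ref{t3} is the counterexample for empirical processes.

Our construction shares its outline with the one by which El Machkouri and Voln\'y \cite{EMV} obtained strongly mixing martingale differences with an arbitrarily slow central limit theorem. They build taller and taller towers independently of a sequence of i.i.d.\ signs, and they cancel the signs on a set defined by the towers. Each tower produces a failure at one time scale, and its parameters are chosen late enough for mixing to survive. We also alter i.i.d.\ bits on a set defined by independent towers, but we replace the top bit of each column by a parity check of that column. Storing redundant information on a small part of a tower goes back to \cite{OW}.

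The new ingredient is the design of the checks. A check of level $k$ has no effect at all across a gap longer than $24^k$, whatever the height of the tower. Across a shorter gap, its effect tends to zero as the tower gets taller. The reason is that the sites entering the check depend on the height of the column, which the past does not know.

\section{Main results}

Throughout, $(a_n)_{n\ge1}$ is an arbitrary non-increasing sequence of positive numbers. A subscript on $\alpha$ or $\rho$ indicates the sequence concerned.

\begin{theorem}\label{t1}
Let $Y$ be a strictly stationary sequence with finitely many states. On a suitable probability space there is a sequence $Z$, with $Z_0$ uniformly distributed on four points, such that
\begin{itemize}
\item the sequence $X=(Y_t,Z_t)_{t\in\Z}$ is strictly stationary and bilaterally deterministic;
\item for every $n\ge1$,
$$
\rho_X(n)\le\rho_Y(n)+a_n\qquad\text{and}\qquad\alpha_X(n)\le\alpha_Y(n)+a_n.
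$$
\end{itemize}
In particular, taking $Y$ constant, there is a non-degenerate, strictly stationary, bilaterally deterministic sequence with four states such that $\rho(n)\le a_n$ for every $n\ge1$.
\end{theorem}

\begin{remark}\label{r1}\em
Martin \cite{Martin} proved that a finite-state stationary sequence with $n^{-1}\log\alpha(n)\to-\infty$ is isomorphic to a Bernoulli shift. By Theorem A, our sequences are not absolutely regular, that is, not weak Bernoulli. So no positive rate allows Martin's conclusion to be strengthened to the weak Bernoulli property.
\end{remark}

If the bound is only required for large $n$, two states suffice and the entropy can be arbitrarily small.

\begin{theorem}\label{t2}
Let $T$ be an ergodic automorphism of positive entropy of a Lebesgue space $(\Omega,\mathcal A,\mu)$. There is a set $A\in\mathcal A$ with $0<\mu(A)<1$ such that
\begin{itemize}
\item the sequence $(\one_A\circ T^t)_{t\in\Z}$ is bilaterally deterministic;
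\item its coefficients satisfy $\rho(n)\le a_n$ for all sufficiently large $n$.
\end{itemize}
\end{theorem}

We turn to empirical processes. A class $\C$ \emph{shatters} a finite set $F$ if every subset of $F$ has the form $F\cap C$ with $C\in\C$. The Vapnik--Chervonenkis dimension of $\C$ is the largest size of a shattered set.

\begin{theorem}\label{t3}
Let $(b_n)_{n\ge1}$ be positive numbers tending to zero. There exist a strictly stationary Markov chain $X$ on a standard Borel space and a countable class $\C$ of measurable sets such that
\begin{itemize}
\item $\rho(n)\le a_n$ for every $n\ge1$;
\item $\C$ has Vapnik--Chervonenkis dimension at most $2$;
\item almost surely, for all sufficiently large $n$,
$$
\sup_{C\in\C}|P_n(C)-P(C)|\ge b_n.
$$
\end{itemize}
\end{theorem}

\begin{remark}\em
If $\sqrt n\,b_n\to\infty$, the conclusion of Theorem B fails for this chain. In all three theorems the positivity of $(a_n)$ is necessary. Indeed, $\rho(n)=0$ implies $\beta(n)=0$, and then Theorems A and B apply.
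\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{t1}}

Let $\Theta$ be a finite set. We consider sequences $x=(x_t)_{t\in\Z}$, where $x_t=(\theta_t,\eta_t,\xi_t)$ belongs to $\Theta\times\{0,1\}^2$. We identify $\{0,1\}$ with the field $\FF_2$. All intervals are intervals of $\Z$, and their elements are called sites. Theorems \ref{t1} and \ref{t2} both follow from the next statement.

\begin{proposition}\label{p1}
There exist a closed shift-invariant set $\Sigma$ of sequences $x$ and, for each $\theta\in\Theta^\Z$, a law $\mu_\theta$ for $(\eta,\xi)$, such that shifting $\theta$ shifts $\mu_\theta$ and the following hold for every $\theta$.
\begin{itemize}
\item[(i)] For each interval $I$, the law of $(\eta_t,\xi_t)_{t\in I}$ depends only on $(\theta_t)_{t\in I}$. The pair $(\eta_0,\xi_0)$ is uniform.
\item[(ii)] Let $n\ge1$. If $f,g\in L^2(\mu_\theta)$ depend only on the sites $t\le0$ and $t\ge n$ respectively, then $|\Cov(f,g)|\le a_n\|f\|_2\|g\|_2$.
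\item[(iii)] Almost surely $x\in\Sigma$, and replacing any finite block of $x$ by a different finite word, of any length, gives a sequence outside $\Sigma$.
\end{itemize}
\end{proposition}

The construction depends on integers $\ell_1,\ell_2,\dots$, to be chosen below. Put $m_k=24^k$ for $k\ge0$, and for $k\ge1$ put
$$
p_k=2^{-2\ell_k-4},\qquad r_k=9\ell_km_{k-1}.
$$
We always require $\ell_k\ge m_k$ and $\ell_{k+1}\ge\ell_k+2$.

\bigskip
\noindent\emph{The windows}

\medskip
A \emph{marker of index} $\ell\ge1$ is an interval on which $\eta$ spells the word $11(01)^\ell00$, of length $2\ell+4$. In this word, $11$ occurs only at the beginning and $00$ only at the end. Hence distinct markers are disjoint.

A \emph{window of level} $k$ is an interval which begins with a marker of index $\ell_k$, ends with a marker of index $\ell_k+1$, and contains no other marker of index at least $\ell_k$. Whether an interval is a window depends only on the values of $\eta$ in that interval. The windows of level $k$ play the role of the columns of the $k$-th tower. They are nested in the following sense.

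\begin{itemize}
\item[(N)] Let $W\ne W'$ be windows, the level of $W'$ being at most that of $W$. Then $W'$ meets neither end marker of $W$. Consequently, either $W'$ is disjoint from $W$, or it lies between these markers and has a smaller level.
\end{itemize}

Indeed, markers are disjoint, so an end marker of $W$ which meets $W'$ is contained in $W'$. In view of its index it must be an end marker of $W'$. The two windows then have the same level and a common end marker, which forces $W=W'$.

\bigskip
\noindent\emph{The parity checks}

\medskip
Let $\Psi$ consist of the following maps from $\Theta\times\{0,1\}^2$ to $\FF_2$: the coordinate $\eta$, the coordinate $\xi$, and the indicators $\one_{\{\theta=y\}}$, $y\in\Theta$. These maps separate points. Fix a sequence $(N_k,\phi_k)_{k\ge1}$ in which every pair $(N,\phi)$ with $N\ge1$ and $\phi\in\Psi$ occurs infinitely often.

Let $W=[u,v]$ be a window of level $k$, and write $v-u=\sum_{i\ge0}d_i2^i$ in base two. Starting from the left, cut the open interval $(u,v)$ into \emph{blocks} $I_0,I_1,\dots$ of $m_{k-1}$ sites. The last block may be shorter. The \emph{probes} of $W$ are the sites $t$ of the blocks $I_{3i+2}$ such that $t\equiv u\pmod{N_k+1}$. Define, in $\FF_2$,
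\begin{equation}\label{H}
H_W(x)=\xi_u+\xi_v+\sum_{i\ge0}\Big(d_i\sum_{t\in I_{3i}}\xi_t+(1-d_i)\sum_{t\in I_{3i+1}}\xi_t\Big)+\sum_{t\text{ probe}}\phi_k(x_t).
\end{equation}
Let $\Sigma$ be the set of all $x$ such that $H_W(x)=0$ for every window $W$. It is closed and shift-invariant.

For fixed $\theta$ and $\eta$, the function $H_W$ is affine in $\xi$. Let $c_W(t)$ be the coefficient of $\xi_t$, and say that $W$ \emph{uses} $t$ if $c_W(t)=1$. A window uses both of its endpoints. Formula \eqref{H} also gives the following property.

\begin{itemize}
\item[(B)] Any $6m_{k-1}$ consecutive sites of $(u,v)$ contain a full block on which $c_W=0$ and a full block on which $c_W=1$.
\end{itemize}

\begin{lemma}\label{l1}
For every $k\ge0$, any interval of $m_k$ sites contains a site which is used by no window of level at most $k$.
\end{lemma}

\noindent\textbf{Proof.} For $k=0$ there is nothing to prove. Let $k\ge1$. Windows of level $k$ are disjoint and have more than $m_k$ sites. So the interval splits into at most three subintervals, each of which lies in one such window or avoids them all. One of the subintervals has at least $8m_{k-1}$ sites. After removing its two ends, we see from (B) that it contains $m_{k-1}$ consecutive sites used by no window of level $k$. Apply the induction hypothesis to these sites. \hfill$\Box$

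\bigskip
\noindent\emph{The measures}

\medskip
Fix $\theta$ and $\eta$. For a finite interval $I$ put
$$
D_I=\prod_{W\subset I}\big(1+(-1)^{H_W}\big),
$$
where the product is over the windows contained in $I$. Let $t$ be either end of $I$. By (N), at most one window $W\subset I$ contains $t$. The site $t$ is then an endpoint of $W$, so $W$ uses it. Averaging $D_I$ over $\xi_t$ therefore gives $D_{I\setminus\{t\}}$. Thus the $D_I$ are consistent probability densities with respect to the uniform laws on $\FF_2^I$.

We define $\mu_\theta$ as follows. The $\eta_t$ are independent fair bits and, given $\eta$, the restriction $\xi_I$ has density $D_I$ for every finite interval $I$. In other words, $\xi_I$ is uniform on the solutions of the equations $H_W=0$, $W\subset I$. Since $D_I$ depends only on $x_I$, property (i) holds. The construction commutes with the shift, and $x\in\Sigma$ almost surely.

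\bigskip
\noindent\emph{The choice of the parameters}

\medskip
Let $B_k$ be the event that $0$ lies in a window $[u,v]$ of level $k$ for which at least one of the following four conditions fails:
\begin{equation}\label{good}
\begin{gathered}
u\le-2r_k,\qquad v\ge r_k,\qquad v-u<8^{\ell_k},\\
\text{no window of level less than $k$ contains both $-r_k$ and $0$.}
\end{gathered}
\end{equation}
This event depends only on $\eta$. We claim that $\P(B_k)\to0$ as $\ell_k\to\infty$, with $\ell_1,\dots,\ell_{k-1}$ fixed.

The first two conditions fail with total probability at most $3r_kp_k$, which tends to zero. If the third fails, one of the intervals $[-8^{\ell_k}/2,0]$ and $[0,8^{\ell_k}/2]$ contains at most one marker of index $\ell_k$. Each of them contains $\lfloor8^{\ell_k}/(4\ell_k+8)\rfloor$ disjoint intervals which are such markers independently with probability $p_k=4^{-\ell_k}/16$. So this failure also has probability tending to zero. Finally, the finitely many windows of lower level which contain $0$ do not depend on $\ell_k$, while $r_k\to\infty$. This proves the claim.

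Put $K_k=2^{k(m_k+1)}$. We choose $\ell_1,\ell_2,\dots$ successively, so large that
\begin{equation}\label{choice}
K_k\big(\P(B_k)^{1/2}+p_k^{1/2}\big)\le2^{-k}\min(1,a_{m_k}).
\end{equation}
In particular, almost surely only finitely many $B_k$ occur.

Suppose that $0$ lies in a window $[u,v]$ of level $k$ and that $B_k$ does not occur. Then \eqref{good} has the following consequence.

\begin{itemize}
\item[(G)] The digits $d_i$, $i<3\ell_k$, determine $v-u$. The corresponding blocks $I_{3i}$ and $I_{3i+1}$ are full, lie in $(u,-r_k]$, and meet no window of lower level which contains $0$.
\end{itemize}

\bigskip
\noindent\emph{The rate of mixing}

\medskip
We prove (ii). By density we may suppose that $f$ and $g$ depend only on the sites of $L=[-M,0]$ and $R=[n,M]$ respectively, for some $M\ge n$. Write $\chi_c(\xi)=(-1)^{\sum_tc(t)\xi_t}$. For $c\in\FF_2^L$ put
$$
\hat f(c)=\E(f\chi_c\mid\eta),\qquad F=\E(f^2\mid\eta)^{1/2}.
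$$
These are functions of $\eta_L$, and $|\hat f(c)|\le F$. Define $\hat g$ and $G$ in the same way on $R$.

Let $\mathcal W$ be the set of windows contained in $[-M,M]$ but in neither $L$ nor $R$. Each of them meets $[0,n]$, and those which meet $L$ contain $0$. For $J\subset\mathcal W$ put $c_J=\sum_{W\in J}c_W$. Expanding the factors indexed by $\mathcal W$ gives
$$
D_{[-M,M]}=D_LD_R\sum_{J\subset\mathcal W}\pm\chi_{c_J},
$$
where the signs do not depend on $\xi$. Call $J$ \emph{admissible} if it is non-empty and $c_J$ vanishes on $(0,n)$. Averaging over $\xi$, we obtain
\begin{equation}\label{expansion}
\E(fg\mid\eta)=\hat f(0)\hat g(0)+\sum_{J\text{ admissible}}\pm\hat f(c_J|_L)\,\hat g(c_J|_R).
\end{equation}
Since $\eta_L$ and $\eta_R$ are independent, the first term has expectation $\E f\,\E g$.

Let $J$ be admissible and let $W=[u,v]\in J$ have maximal level $k$. We call $k$ the level of $J$. By (N), $c_J(u)=c_J(v)=1$, so neither endpoint lies in $(0,n)$. As $W\in\mathcal W$, this gives $u\le0$ and $v\ge n$. By (N) again, all other members of $J$ lie inside $W$ and have lower level.

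If $n>m_k$, then (B) and Lemma \ref{l1} give a site of $(0,n)$ which is used by $W$ and by no window of lower level. This contradicts admissibility, so $n\le m_k$. It follows that at most $k(m_k+1)$ windows of level at most $k$ meet $[0,n]$. Hence there are at most $K_k$ admissible sets of level $k$.

Let $U_k$ be the maximum of $|\hat f(c_J|_L)|$ over these sets, with $U_k=0$ if there are none. By \eqref{expansion},
\begin{equation}\label{cov}
|\Cov(f,g)|\le\sum_{k:\,m_k\ge n}K_k\,\E(U_kG).
\end{equation}
We have $U_k\le F$, and $F$ is independent of $G$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{bad}
\E(U_kG\one_{B_k})\le\E(F^2G^2)^{1/2}\,\P(B_k)^{1/2}=\|f\|_2\|g\|_2\,\P(B_k)^{1/2}.
\end{equation}
On the complement of $B_k$ we shall show that
\begin{equation}\label{key}
\E(U_k^2\one_{B_k^c}\mid\eta_L)\le p_kF^2.
\end{equation}

Fix $\eta_L$, and let $S\subset\FF_2^L$ be the span of the vectors $c_{W'}$, $W'\subset L$. Under the conditional law of $\xi_L$, the character $\chi_c$ is constant if $c\in S$ and has mean zero otherwise. Thus $\hat f(c)^2$ depends only on the coset $\gamma=c+S$, and we denote it by $\hat f(\gamma)^2$. Bessel's inequality gives
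$$
\sum_\gamma\hat f(\gamma)^2\le F^2.
$$
Let $A_\gamma$ be the event that $B_k$ does not occur and $c_J|_L\in\gamma$ for some admissible $J$ of level $k$. Then $U_k^2\one_{B_k^c}\le\sum_\gamma\hat f(\gamma)^2\one_{A_\gamma}$. It remains to show that $\P(A_\gamma\mid\eta_L)\le p_k$.

Suppose that $A_\gamma$ occurs, with $J$ and $W=[u,v]$ as above. The site $u$ is the beginning of the last marker of index $\ell_k$ contained in $L$, so it is determined by $\eta_L$. For $i<3\ell_k$, let $t_i$ be the first site of $I_{3i}$ which is used by no window contained in $L$. Such a site exists by Lemma \ref{l1}, because by (N) the windows contained in $L$ which meet $W$ have level less than $k$.

The sites $t_i$ are determined by $\eta_L$, and every vector of $S$ vanishes at them. Moreover, (G) gives
$$
c_J(t_i)=c_W(t_i)=d_i.
$$
Therefore $\eta_L$ and $\gamma$ determine these digits, and hence they determine $v$. Since $v\ge r_k\ge2\ell_k+6$, the event $A_\gamma$ requires one specified interval of positive integers to be a marker of index $\ell_k+1$. Given $\eta_L$, this has probability $p_k/4$. This proves \eqref{key}.

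By \eqref{key}, $\E(U_kG\one_{B_k^c})\le p_k^{1/2}\|f\|_2\|g\|_2$. Together with \eqref{choice}, \eqref{cov} and \eqref{bad}, this yields
$$
|\Cov(f,g)|\le\sum_{k:\,m_k\ge n}2^{-k}a_{m_k}\|f\|_2\|g\|_2\le a_n\|f\|_2\|g\|_2,
$$
where the sum is over $k\ge1$. This is (ii).

\bigskip
\noindent\emph{Finite modifications}

\medskip
We prove (iii). After enlarging the block, we may suppose that $x'$ is obtained from $x$ by replacing $x_{-N},\dots,x_N$ with a non-empty word of length $2N+1+j$, where $N\ge1$ and $j\in\Z$. We index $x'$ so that $x'_t=x_t$ for $t<-N$ and $x'_{t+j}=x_t$ for $t>N$.

Markers are disjoint. So only finitely many markers of $x$ meet $[-N,N]$, and only finitely many markers of $x'$ meet the inserted word. This gives the following stability property.

\begin{itemize}
\item[(S)] For all large $k$, if $[u,v]$ is a window of level $k$ of $x$ which contains $0$, then $[-N,N]\subset(u,v)$ and $[u,v+j]$ is a window of level $k$ of $x'$.
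\end{itemize}

Fix a pair $(N,\phi)$ and consider only those $k$ for which $(N_k,\phi_k)=(N,\phi)$. Let $\Gamma_k$ be the event that $0$ is a probe of a window of level $k$ and that $[-N,N]$ lies in a single block of this window. We claim that almost surely infinitely many $\Gamma_k$ occur.

Let $1/(4p_k)\le s\le1/(2p_k)$. A marker of index at least $\ell_k$ begins at a given site with probability $4p_k/3$. Hence a given interval of $s$ sites is a window of level $k$ with probability at least
$$
p_k\cdot\frac{p_k}{4}\cdot\Big(1-\frac43sp_k\Big)\ge\frac{p_k^2}{12}.
$$
As $k\to\infty$, we have $m_{k-1}\to\infty$ and $s/m_{k-1}\to\infty$. So for large $k$, such a window has at least $s/(6(N+1))$ probes $t$ with $[t-N,t+N]$ inside one block. Windows of the same level are disjoint, and summing over their positions and lengths gives
$$
\P(\Gamma_k)\ge\sum_{1/(4p_k)\le s\le1/(2p_k)}\frac{p_k^2}{12}\cdot\frac{s}{6(N+1)}\ge\frac1{1152(N+1)}.
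$$
Thus $\limsup_k\Gamma_k$ has positive probability. This event depends only on $\eta$, and by (S) it is unaffected by changing finitely many $\eta_t$. Kolmogorov's zero-one law proves the claim.

\smallskip
\emph{The case $j=0$.} Here $x'$ differs from $x$ at some site. The claim holds for every pair $(N,\phi)$ and around every site. So, after translating and enlarging $N$, we may suppose that $x'_0\ne x_0$. Choose $\phi\in\Psi$ with $\phi(x'_0)\ne\phi(x_0)$. Take a large $k$ for which $\Gamma_k$ occurs, and let $W$ be the corresponding window. By (S), it is also a window of $x'$. The only site of $[-N,N]$ which enters \eqref{H} is the probe $0$. Hence $H_W(x')=H_W(x)+1=1$, and $x'\notin\Sigma$.

\smallskip
\emph{The case $j\ne0$.} There are countably many choices of $N$ and of the inserted word, so we may fix them. Condition on $\eta$; this fixes the windows of both $x$ and $x'$. Let $2^i$ be the largest power of two dividing $j$. By the claim, there is almost surely an infinite sequence $W_1\subsetneq W_2\subsetneq\cdots$ of windows containing $0$. We discard finitely many of them, so that at each remaining level $k$ property (S) applies, $B_k$ does not occur, $i<3\ell_k$ and $r_k>N$.

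Write $W_h=[u,v]$ and put $\varepsilon_h=H_{[u,v+j]}(x')$. This is a function of $\xi_{W_h}$. The $i$-th binary digits of $v-u$ and $v+j-u$ differ. The blocks $I_{3i}$ and $I_{3i+1}$ are common to the two windows and lie to the left of $-N$. So on one of these blocks, the bits $\xi_t$ have coefficient $0$ in $H_{W_h}(x)$ and coefficient $1$ in $\varepsilon_h$.

By Lemma \ref{l1}, this block contains a site $t$ which is used by no window contained in $W_h$. By (G), $t$ lies in none of $W_1,\dots,W_{h-1}$. Flipping $\xi_t$ therefore preserves the conditional law of $\xi_{W_h}$, leaves $\varepsilon_1,\dots,\varepsilon_{h-1}$ unchanged, and flips $\varepsilon_h$. Hence the $\varepsilon_h$ are independent fair bits. Almost surely one of them equals $1$, and then $x'\notin\Sigma$. This establishes Proposition \ref{p1}. \hfill$\Box$

\bigskip
\noindent\emph{Conclusion}

\medskip
Let $\Theta$ be the state space of $Y$. Given $Y=\theta$, let $Z=(\eta,\xi)$ have law $\mu_\theta$. This kernel is measurable by (i) and commutes with the shift, so $X=(Y,Z)$ is strictly stationary.

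By (iii), almost surely $(X_{-N},\dots,X_N)$ is the only word of length $2N+1$ which completes $(X_t)_{|t|>N}$ to an element of $\Sigma$. This holds for every $N$, so $X$ is bilaterally deterministic.

For $f\in L^2(\F_{-\infty}^0)$ and $g\in L^2(\F_n^\infty)$, write
\begin{equation}\label{total}
\Cov(f,g)=\E\,\Cov(f,g\mid Y)+\Cov\big(\E(f\mid Y),\E(g\mid Y)\big).
\end{equation}
By (ii) and the Cauchy--Schwarz inequality, the first term has absolute value at most $a_n\|f\|_2\|g\|_2$. By (i), $\E(f\mid Y)$ depends only on $(Y_t)_{t\le0}$ and $\E(g\mid Y)$ depends only on $(Y_t)_{t\ge n}$. So the second term has absolute value at most $\rho_Y(n)\|f\|_2\|g\|_2$. If $f$ and $g$ are indicators, both conditional expectations take values in $[0,1]$, and this term is bounded by $\alpha_Y(n)$. Theorem \ref{t1} follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{t2}}

Besides Martin's theorem, stated in Remark \ref{r1}, we use two known results.
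\begin{itemize}
\item (Holroyd and Liggett \cite{HL}.) Every non-empty topologically mixing subshift of finite type over $\Z$ carries a stationary process which is finitely dependent, that is, which has $\alpha(n)=0$ for some $n$.
\item (Sinai \cite{Sinai}.) An ergodic automorphism of entropy $h$ has as a factor every Bernoulli shift of entropy less than $h$.
\end{itemize}

We may assume that $a_n\le2^{-n^2}$. Choose $M\ge8$ so large that the distribution $(4/M,1-4/M)$ has smaller entropy than $T$. Consider the subsets of $\Z$, unbounded in both directions, whose consecutive points differ by $M$ or $M+1$. They form a subshift of finite type, which is mixing because $M$ and $M+1$ are coprime. Let $\Pi$ be a stationary, finitely dependent random set of this kind.

Number the points of $\Pi$ in increasing order, with $\tau_0\le0<\tau_1$, and put $\theta_i=\tau_{i+1}-\tau_i$. Apply Proposition \ref{p1} with $\Theta=\{M,M+1\}$ and with the rates $a'_j=a_{(M+1)j+3}$. Given $\Pi$, let $(\eta_i,\xi_i)_{i\in\Z}$ have law $\mu_\theta$. Regarding the bits as integers, put
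$$
X_t=1\quad\text{if }\tau_i\le t\le\tau_i+\eta_i+2\xi_i\text{ for some }i,\qquad X_t=0\quad\text{otherwise}.
$$
Thus a run of ones starts at each point of $\Pi$, and its length, between $1$ and $4$, records $(\eta_i,\xi_i)$. The sequence $X$ is strictly stationary, since the family $\mu_\theta$ commutes with renumbering. Also $0<\P(X_0=1)\le4/M$.

\bigskip
\noindent\emph{Bilateral determinism}

\medskip
Let $\Sigma'$ be the set of binary sequences which encode an element of $\Sigma$ in this way. Suppose that $X'\in\Sigma'$ agrees with $X$ outside a finite interval. Up to a shift, the sequence of triples encoded by $X'$ is obtained from $(\theta_i,\eta_i,\xi_i)_{i\in\Z}$ by replacing a finite block with a finite word, possibly of another length. By (iii), almost surely this word must equal the block, and so $X'=X$. Every finite block of $X$ is therefore determined by the rest of $X$.

\bigskip
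\noindent\emph{The rate of mixing}

\medskip
Let $n\ge4$, $f\in L^2(\F_{-\infty}^0)$ and $g\in L^2(\F_n^\infty)$. We use \eqref{total} with $\Pi$ in place of $Y$. Given $\Pi$, the variable $f$ depends on the pairs $(\eta_i,\xi_i)$ with $i\le0$, and $g$ depends on those with $\tau_i\ge n-3$. The latter satisfy
$$
i\ge j:=\lceil(n-3)/(M+1)\rceil.
$$
Since $a'_j\le a_n$, property (ii) bounds the first term by $a_n\|f\|_2\|g\|_2$.

By (i) and the commutation with the shift, $\E(f\mid\Pi)$ depends only on $\Pi\cap(-\infty,M+1]$, and $\E(g\mid\Pi)$ depends only on $\Pi\cap[n-3,\infty)$. For large $n$ these two sets are independent, so the second term vanishes. Hence $\rho(n)\le a_n$ for all large $n$.

By Martin's theorem, $X$ is isomorphic to a Bernoulli shift. Its entropy is at most that of $X_0$, which is smaller than that of $T$. By Sinai's theorem, $X$ is a factor of $T$. The set $A$ is the preimage of $\{X_0=1\}$ under the factor map. \hfill$\Box$

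\subsection{Proof of Theorem \ref{t3}}

As in \cite{EMV}, each time scale is assigned its own event of small probability. As in Section 3.1, the range of dependence at each scale is fixed first, and the correlation is made small afterwards. We rely on the elementary fact that paths in a tree shatter no three vertices. The triangular equations below are in the spirit of the algebraic graphs of large girth of \cite{LU}.

\begin{lemma}\label{l2}
Let $n\ge1$, $N=2n$ and $d=(4N+2)N$, and let $q$ be an odd prime. There exist a stationary Markov chain $Y$ on $\FF_q^d$ with uniform marginal and a class $\mathcal P$ of $n$-point subsets of $\FF_q^d$ such that
\begin{itemize}
\item $\rho_Y(1)\le\sqrt{d/q}$ and $\rho_Y(d)=0$;
\item if three distinct points lie in a member of $\mathcal P$, then one of them lies in every member of $\mathcal P$ which contains the other two;
\item $\{Y_0,\dots,Y_{n-1}\}\in\mathcal P$ with probability at least $1-n/q$.
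\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} Put $\lambda_j=2$ if $N$ divides $j$, and $\lambda_j=1$ otherwise. For $s,z\in\FF_q$ define
$$
\Phi_{s,z}(y)=(z,\ y_1+s\lambda_2y_2,\ \dots,\ y_{d-1}+s\lambda_dy_d).
$$
At each step the chain applies $\Phi_{s,z}$ with a new independent uniform pair $(s,z)$. Let $Q$ be its transition operator.

\bigskip
\noindent\emph{The rate of mixing}

\medskip
Let $e_u(y)=\exp(2\pi\mathrm i\,u\cdot y/q)$. If $u_1\ne0$, then $Qe_u=0$. If $u_1=0$, then
$$
Qe_u=\frac1q\sum_{s\in\FF_q}e_{v(u,s)},\qquad v(u,s)_j=u_{j+1}+s\lambda_ju_j,
$$
with the convention $u_{d+1}=0$. For $u\ne0$, the first non-zero coordinate of $v(u,s)$ is one place to the left of that of $u$. It follows that the uniform law is invariant and that $Q^d$ vanishes on the space $L_0^2$ of functions with mean zero.

Given $v\ne0$ and $s$, the conditions $u_1=0$ and $v(u,s)=v$ determine $u$ recursively. The remaining condition $u_{d+1}=0$ reads
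$$
\sum_{j=1}^dv_j(-s)^{d-j}\lambda_{j+1}\cdots\lambda_d=0.
$$
The left side is a non-zero polynomial in $s$ of degree less than $d$. So at most $d$ pairs $(u,s)$ lead to a given $v$.

In the basis $(e_u)_{u\ne0}$, the matrix of $Q$ is thus non-negative, with column sums at most $1$ and row sums at most $d/q$. By Schur's test its norm is at most $\sqrt{d/q}$. For a stationary Markov chain, $\rho(j)$ is the norm of $Q^j$ on $L_0^2$. This proves the first assertion.

\bigskip
\noindent\emph{Uniqueness of short paths}

\medskip
For a word $w=((s_1,z_1),\dots,(s_\ell,z_\ell))$, put $\Phi_w=\Phi_{s_\ell,z_\ell}\circ\dots\circ\Phi_{s_1,z_1}$. The empty word gives the identity. Call $y$ \emph{free} if $w\mapsto\Phi_w(y)$ is injective on the words of length less than $N$. We show that a uniform point is free with probability at least $1-1/q$.

Let $\ell<N<j\le d$. By induction on $\ell$, the coordinate $\Phi_w(y)_j$ is a linear form in $y_{j-\ell},\dots,y_j$. The coefficient of $y_{j-\ell}$ is $1$. If $\ell\ge1$, the coefficient of $y_{j-\ell+1}$ is
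\begin{equation}\label{coefficient}
\sum_{i=1}^\ell s_i\lambda_{j-\ell+i}.
\end{equation}
Let $w\ne w'$ have lengths less than $N$, and put $\Delta_j(y)=\Phi_w(y)_j-\Phi_{w'}(y)_j$. There are three cases.

\begin{itemize}
\item The lengths differ. Then $\Delta_j$ is a non-zero linear form for every $j\in(N,d]$.
\item The lengths agree, and the numbers $\delta_i=s_i-s'_i$ are not all zero. Put $\delta=\sum_i\delta_i$. Since $\ell<N$, the difference of the coefficients \eqref{coefficient} takes each of the values $\delta,\delta+\delta_1,\dots,\delta+\delta_\ell$ as $j$ runs through the residues modulo $N$. One of these values is non-zero. So $\Delta_j$ is a non-zero form for all $j\in(N,d]$ in some residue class.
\item The words differ only in the letters $z_i$. At the first such difference, the two trajectories come to differ in exactly the first coordinate. The last coordinate in which they differ then moves one place to the right at each step. Since $\ell<d$, we get $\Phi_w(y)\ne\Phi_{w'}(y)$ for every $y$.
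\end{itemize}

In the first two cases, one residue class gives $4N+1$ non-zero forms in disjoint sets of variables. So in every case $\Phi_w(y)=\Phi_{w'}(y)$ has probability at most $q^{-4N-1}$. There are at most $q^{4N}$ pairs of words, which gives the announced bound.

Call a sequence of $n$ free points a \emph{path} if each point after the first is the image of the preceding one under some $\Phi_{s,z}$. By freeness, the points of a path are distinct. Let $\mathcal P$ consist of the underlying sets of the paths. The third assertion follows by stationarity.

Suppose that $y,y',y''$ occur in this order on one path, and that a second path contains $y$ and $y''$. If $y''$ preceded $y$ on the second path, a non-empty word of length at most $2n-2<N$ would fix the free point $y$, which is impossible. So both paths lead from $y$ to $y''$. By freeness they do so with the same word, and the second path contains $y'$. This proves the second assertion. \hfill$\Box$

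\bigskip
\noindent\emph{The rate of uniform convergence}

\medskip
Let $(\kappa_t)_{t\in\Z}$ be i.i.d.\ with $\P(\kappa_0=k)=2^{-k}$ for $k\ge1$. Let $\nu_n(k)$ be the frequency of $k$ among $\kappa_0,\dots,\kappa_{n-1}$. Using the strong law of large numbers, choose $n_0<n_1<\cdots$ such that for every $k\ge1$,
$$
\sup_{n\ge n_{k-1}}b_n\le2^{-k-2}\qquad\text{and}\qquad\P\Big(\inf_{n\ge n_{k-1}}\nu_n(k)<2^{-k-1}\Big)\le2^{-k}.
$$
Apply Lemma \ref{l2} with $n=n_k$. This fixes a dimension $d_k$. Then choose the odd prime $q_k$ so large that
$$
\sqrt{d_k/q_k}\le a_{d_k}\qquad\text{and}\qquad n_k/q_k\le2^{-k-2}.
$$
Let $Y^k$ and $\mathcal P_k$ be the resulting chain and class. For $n<d_k$ we have $\rho_{Y^k}(n)\le a_{d_k}\le a_n$, and for $n\ge d_k$ we have $\rho_{Y^k}(n)=0$.

Take $\kappa,Y^1,Y^2,\dots$ independent and put
$$
X_t=(\kappa_t,Y_t^1,Y_t^2,\dots).
$$
This is a strictly stationary Markov chain. By the theorem of Cs\'aki and Fischer, the coefficient $\rho(n)$ of a countable product of independent sequences is the supremum of their coefficients (see \cite[Section 5]{Bradley05}). Hence $\rho_X(n)\le a_n$ for every $n$.

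Let $\C$ be the countable class of the sets
$$
C_{k,\pi}=\{(\kappa,y^1,y^2,\dots):\ \kappa=k,\ y^k\in\pi\},\qquad k\ge1,\quad\pi\in\mathcal P_k.
$$
Three points shattered by $\C$ would have a common first coordinate $k$. Their coordinates $y^k$ would be distinct and would lie in one member of $\mathcal P_k$. By Lemma \ref{l2}, two of the points could not then be picked out without the third. So $\C$ has dimension at most $2$.

By the Borel--Cantelli lemma, almost surely the following holds for all large $k$: the set $\pi_k=\{Y^k_0,\dots,Y^k_{n_k-1}\}$ belongs to $\mathcal P_k$, and $\nu_n(k)\ge2^{-k-1}$ for all $n\ge n_{k-1}$. For such $k$ and for $n_{k-1}\le n\le n_k$,
$$
P_n(C_{k,\pi_k})-P(C_{k,\pi_k})\ge\nu_n(k)-\frac{n_k}{q_k}\ge2^{-k-2}\ge b_n.
$$
These ranges cover all large $n$, and Theorem \ref{t3} follows. \hfill$\Box$

\end{document}
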